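\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Sharp Convergence Rates and Lipschitz Estimates\\ in Almost-Periodic Homogenization\\ of Elliptic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For elliptic systems in divergence form whose coefficients have modulus of almost periodicity $\rho$, we prove that the $L^2$ homogenization error in a $C^{1,\alpha}$ domain is $O\big(\e\int_0^{1/\e}\rho(t)\,dt\big)$. No decay rate is imposed on $\rho$, and the bound is attained for every $\rho$. We also prove that bounded correctors exist if $\int_1^\infty\rho(t)\,dt<\infty$, and that uniform Lipschitz estimates hold if $\int_1^\infty\rho(t)\,dt/t<\infty$. Neither condition on $\rho$ can be weakened.
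\end{abstract}

\section{Introduction and statement of main results}

The subject of this paper is the homogenization of the operators
\begin{equation}
\cL_\e=-\dv\big(A(x/\e)\nabla\big),\qquad \e>0,
\end{equation}
acting on $\R^m$-valued functions in $\R^d$, $d\ge2$. The matrix $A=(a_{ij}^{\alpha\beta})$ is real and measurable, and for some $\mu>0$,
\begin{equation}\label{ell}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y)\xi|\le\mu^{-1}|\xi|
\qquad\text{for }y\in\R^d,\ \xi\in\R^{d\times m}.
\end{equation}
Let $Q(x,R)$ be the cube with center $x$ and side $R$, and put
\[
\|f\|_{S^p_R}=\sup_{x\in\R^d}\Big(\fint_{Q(x,R)}|f|^p\Big)^{1/p},\qquad \|f\|_{S_R^\infty}=\|f\|_{L^\infty}.
\]
We take $A$ to be almost-periodic in the sense of Weyl, that is, a limit of trigonometric polynomials in the seminorm $\limsup_{R\to\infty}\|\cdot\|_{S^2_R}$. This includes the uniformly almost-periodic matrices, which are the uniform limits of such polynomials.

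For a bounded domain $\Omega$ and $\e\ge0$, let $u_\e\in H^1(\Omega;\R^m)$ solve
\begin{equation}\label{DP}
\cL_\e(u_\e)=F\ \text{ in }\Omega,\qquad u_\e=g\ \text{ on }\partial\Omega,
\end{equation}
where $\cL_0=-\dv(\widehat A\nabla)$ is the homogenized operator. The convergence $u_\e\to u_0$ in $L^2(\Omega)$ goes back to Kozlov \cite{K} and to Papanicolaou and Varadhan \cite{PV}. It can be arbitrarily slow \cite{BBMM}, so a rate must involve some measure of almost periodicity. Shen \cite{S15} used
\begin{equation}
\rho_A(R)=\sup_{y\in\R^d}\inf_{|z|\le R}\|A(\cdot+y)-A(\cdot+z)\|_{L^\infty}
\end{equation}
and proved that, in a $C^{1,\alpha}$ domain, for $0<\sigma<1$ and $q>d$,
\begin{equation}\label{old}
\|u_\e-u_0\|_{L^2(\Omega)}\le C\Big\{\int_{1/(2\e)}^\infty\frac{\Theta_\sigma(r)}r\,dr+\Theta_1(1/\e)^\sigma\Big\}\|u_0\|_{W^{2,q}(\Omega)},
\end{equation}
where $\Theta_\sigma(T)=\inf_{0<R\le T}\{\rho_A(R)+(R/T)^\sigma\}$. He left open whether this is sharp.

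Armstrong, Gloria and Kuusi \cite{AGK} introduced moduli built from higher-order differences. They obtained bounded correctors when these decay like $R^{-\tau}$ with $\tau>1$. Shen and Zhuge \cite{SZ} extended this approach to Weyl almost-periodic coefficients. As far as we know, their rates, which we recall in Remark \ref{rem}, are the best available for general almost-periodic systems. For quasi-periodic coefficients that come from a H\"older continuous function on a finite-dimensional torus, Niu, Wang, Xu and Zhuge \cite{NWXZ} have recently found optimal growth rates for correctors in terms of the frequencies. They also proved Lipschitz estimates for arbitrary frequencies. Their results rest on the finite dimension of the torus; they neither contain ours nor follow from them. A related problem, with infinitely many separated scales, is treated in \cite{SXZ}.

We shall find the optimal form of \eqref{old}. Our hypothesis covers the higher-order moduli as well. Given $y_1,z_1,\dots,y_k,z_k\in\R^d$ and $J\subset\{1,\dots,k\}$, let
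\[
\cD_{yz}f=f(\cdot+y)-f(\cdot+z),\qquad \cD_J=\prod_{i\in J}\cD_{y_iz_i},\qquad
\Sigma_t(J)=\sum_\pi\prod_{J'\in\pi}\|\cD_{J'}A\|_{S^p_t}.
\]
Here $\pi$ runs over the partitions of $J$ into nonempty sets, and $\Sigma_t(\emptyset)=1$. When $J=\{1,\dots,k\}$ we simply write $\cD$ and $\Sigma_t$. Following \cite{AGK,SZ}, set
\begin{equation}
\rho_{k,p}(t)=\sup_{y_1}\inf_{|z_1|\le t}\cdots\sup_{y_k}\inf_{|z_k|\le t}\Sigma_t .
\end{equation}
In particular $\rho_{1,\infty}=\rho_A$. By a \emph{modulus} we mean a bounded nonincreasing function $\rho\not\equiv0$ on $(0,\infty)$ that tends to $0$ at infinity. We assume that, for some $k\ge1$, some $p\in[p_0,\infty]$ and some modulus $\rho$,
\begin{equation}\label{H}
\rho_{k,p}(t)\le\rho(t)\qquad\text{for all }t>0.
\end{equation}
The exponent $p_0=p_0(d,m,\mu,k)$ is finite and, as in \cite{SZ}, comes from Meyers' estimate. Every Weyl almost-periodic $A$ satisfies \eqref{H} with $k=1$, $p=p_0$ and some $\rho$ \cite[Section 2]{SZ}. The setting of \cite{S15} is $k=1$, $p=\infty$, $\rho=\rho_A$. Put
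\begin{equation}
\Lambda(T)=\int_0^T\rho(t)\,dt,\qquad \omega(T)=\frac1T\int_0^T\rho(t)\,dt .
\end{equation}
Then $\omega\ge\rho$, and $\omega$ decreases to $0$. Finally, let $P_j^\beta(y)=y_je^\beta$. The approximate correctors $\chi_T=(\chi_{T,j}^\beta)$ are defined by
\begin{equation}\label{chi}
-\dv\big(A\nabla(P_j^\beta+\chi_{T,j}^\beta)\big)+T^{-2}\chi_{T,j}^\beta=0\qquad\text{in }\R^d.
\end{equation}

\begin{theorem}\label{T1}
Suppose that $A$ satisfies \eqref{ell} and \eqref{H}. Let $\Omega$ be a bounded $C^{1,\alpha}$ domain, let $u_\e$ and $u_0$ solve \eqref{DP}, and assume $u_0\in H^2(\Omega)$. Then, for every $\e>0$,
\begin{equation}\label{L2}
\|u_\e-u_0\|_{L^2(\Omega)}\le C\,\e\int_0^{1/\e}\rho(t)\,dt\ \|u_0\|_{H^2(\Omega)},
\end{equation}
where $C$ depends only on $d,m,\mu,k$ and the $C^{1,\alpha}$ character of $\Omega$. If $A$ is uniformly almost-periodic and $T=\e^{-1}\ge1$, then also
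\begin{align}
\|u_\e-u_0-\e\chi_T(x/\e)\nabla u_0\|_{H^1(\Omega)}&\le C\,\omega(T)^{1/2}\|u_0\|_{H^2(\Omega)},\label{H1}\\
\|u_\e-u_0\|_{C^\sigma(\overline\Omega)}&\le C\,\omega(T)^{1-\sigma}\|u_0\|_{W^{2,q}(\Omega)}\label{Cs}
\end{align}
for $0<\sigma<1$ and $q>d$. In \eqref{H1} and \eqref{Cs}, $C$ may also depend on $A,\rho,\sigma,q$.
\end{theorem}

The rates are consequences of the following estimates. Here $B^2$ is the Besicovitch space, and $\psi$ is the limit of $\nabla\chi_T$ in $B^2$.

\begin{theorem}\label{T2}
Suppose that $A$ satisfies \eqref{ell} and \eqref{H}. There are $c_0,C>0$, depending only on $d,m,\mu,k$, such that for all $T>0$,
\begin{align}
\|\chi_T\|_{S^2_r}&\le C\Lambda(T)\qquad\text{if }\rho(r)\le c_0\text{ or }r\ge\Lambda(T),\label{loc}\\
\|\psi-\nabla\chi_T\|_{B^2}&\le C\omega(T).\label{B2}
\end{align}
If $A$ is uniformly almost-periodic, then $\|\chi_T\|_{L^\infty}\le C_{A,\rho}\Lambda(T)$ for $T\ge1$.

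If $\int_1^\infty\rho<\infty$, the corrector equation $\cL_1(P_j^\beta+\chi_j^\beta)=0$ has a Weyl almost-periodic solution with $\|\chi\|_{S^2_1}+\|\nabla\chi\|_{S^2_1}<\infty$. This solution is bounded when $A$ is uniformly almost-periodic.
\end{theorem}

\begin{remark}\label{rem}
The table compares the rates in $L^2$. An exponent $\gamma-$ stands for any number less than $\gamma$. The third column is worked out from \cite{SZ} in \cite[Section 2]{Z}; see also \cite{AGK}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
$\rho(t)$ for large $t$ & \cite{S15} & \cite{SZ} & Theorem \ref{T1}\\ \hline
$t^{-\tau}$, $\tau>1$ & $\e^{\frac\tau{\tau+1}-}$ & $\e$ & $\e$\\
$t^{-1}(\log t)^{-N}$, $N>1$ & $\e^{\frac12-}$ & $\e^{1-}$ & $\e$\\
$t^{-1}$ & $\e^{\frac12-}$ & $\e^{1-}$ & $\e|\log\e|$\\
$t^{-\tau}$, $0<\tau<1$ & $\e^{\frac\tau{\tau+1}-}$ & $\e^{\tau-}$ & $\e^\tau$\\
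$(\log t)^{-N}$, $N>1$ & $|\log\e|^{1-N}$ & $|\log\e|^{1-N}$ & $|\log\e|^{-N}$\\
$(\log t)^{-N}$, $0<N\le1$ & not explicit & not explicit & $|\log\e|^{-N}$
\end{tabular}
\end{center}
Moreover, \cite{S15} requires $u_0\in W^{2,q}$ with $q>d$, and \cite{SZ} requires a $C^{1,1}$ domain. In both papers the constant depends on $A$ through a compactness argument.
\end{remark}

The same estimates sharpen the regularity theory. Uniform H\"older estimates were proved in \cite{S15}. Armstrong and Shen \cite{AS} obtained Lipschitz estimates for \eqref{DP} when $\rho_A(R)\le C(\log R)^{-N}$ with $N>5/2$. For Weyl almost-periodic coefficients, \cite{SZ,Z} require $N>3$. It was asked in \cite{AS} whether the decay can be substantially relaxed, and whether it is needed at all. The next two theorems answer both questions. Let
\[
K(r,R)=\exp\Big(C_*\int_r^R\frac{\rho(t)}t\,dt\Big).
\]

\begin{theorem}\label{T3}
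Suppose that $A$ satisfies \eqref{ell} and \eqref{H}, and let $q>d$.

{\rm(i)} If $\cL_1(u)=F$ in $B_R=B(x_0,R)$, then for $0<r\le R$,
\begin{equation}\label{intLip}
\Big(\fint_{B_r}|\nabla u|^2\Big)^{1/2}\le CK(r,R)\Big\{\Big(\fint_{B_R}|\nabla u|^2\Big)^{1/2}+R\Big(\fint_{B_R}|F|^q\Big)^{1/q}\Big\},
\end{equation}
where $C$ and $C_*$ depend only on $d,m,\mu,k,q$.

{\rm(ii)} If $A$ is uniformly H\"older continuous and $\Omega$ is a bounded $C^{1,\alpha}$ domain, then for $0<\e\le1$ the solution of \eqref{DP} satisfies
\begin{equation}\label{Lip}
\|\nabla u_\e\|_{L^\infty(\Omega)}\le CK(1,1/\e)\big\{\|F\|_{L^q(\Omega)}+\|g\|_{C^{1,\alpha}(\partial\Omega)}\big\},
\end{equation}
where $C$ and $C_*$ depend also on $\Omega$ and on the H\"older exponent and norm of $A$.
\end{theorem}

Thus Lipschitz estimates hold under the Dini condition $\int_1^\infty\rho(t)\,dt/t<\infty$, and in particular for $N>1$. Our last theorem shows that the dependence on $\rho$ in \eqref{L2} and the two integral conditions are optimal. This concerns the class of all coefficients with a given modulus; an individual matrix may behave better.

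\begin{theorem}\label{T4}
Let $d\ge2$ and $m=1$, and let $\rho$ be any positive modulus.

{\rm(i)} There are a smooth, uniformly almost-periodic $A=aI$ satisfying \eqref{ell} and $\rho_A\le\rho$, and a smooth bounded domain $\Omega$, such that for $F=0$ and $g=x_1$,
\[
\|u_\e-u_0\|_{L^2(\Omega)}\ge c\,\e\int_0^{1/\e}\rho(t)\,dt,\qquad \|\chi_{1/\e}\|_{L^\infty}\ge c\,\Lambda(1/\e)
\]
for some $c>0$ and all small $\e$. If $\int_1^\infty\rho=\infty$, there is no bounded corrector for $P=y_1$.

{\rm(ii)} Suppose $\int_1^\infty\rho(t)\,dt/t=\infty$. There is a symmetric, Lipschitz, uniformly almost-periodic $A$ satisfying \eqref{ell} and $\rho_A\le\rho$, for which $\cL_1(u)=0$ has a nonconstant solution in $\R^d$ with $u(x)=o(|x|)$ at infinity. In every bounded $C^{1,\alpha}$ domain containing $0$, the estimate $\|\nabla u_\e\|_{L^\infty}\le C\|F\|_{L^\infty}$ for \eqref{DP} with $g=0$ fails to hold uniformly in $\e$.
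\end{theorem}

Here is the plan of the paper, with the origin of the tools. Section 2 collects known facts, including a bound for the differences of $\chi_T$ and a Poincar\'e inequality for almost-periodic functions. Both come from \cite{S15,AGK,SZ}.

Section 3 contains the main new step. The increments $w_T=\chi_{2T}-\chi_T$ satisfy
\[
\|w_{2T}\|_{S^2_{2T}}\le\tfrac12\|w_T\|_{S^2_T}+CT\rho(cT).
\]
This contraction needs no large-scale regularity, and so avoids the H\"older estimates that cause the loss in \cite{SZ}. It is proved through a combination of $\chi_T,\chi_{2T},\chi_{4T}$ of the type that occurs in the Richardson extrapolation of Gloria and Habibi \cite{GH}. The dual correctors of \cite{S15} then need no separate analysis, because they are approximate correctors of a larger system.

Sections 4 and 6 prove the interior and boundary estimates. They follow the excess-decay method of \cite{AL,ASm,AS,S17}; see also the criterion in \cite[Section 2]{NWXZ}. We subtract corrected affine functions, as in \cite{AL,GNO}, and this makes the error linear in $\omega$. Section 5 proves Theorem \ref{T1} by the smoothing and duality method of \cite{Su,S17,SZ}, with the smoothing done at scale $\omega(1/\e)$ instead of $\e$. Section 7 proves Theorem \ref{T4}. Its second example composes radial stretchings, a classical source of counterexamples \cite{M,JMV}.

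From now on \eqref{ell} and \eqref{H} are in force, and repeated indices are summed. We abbreviate $\|f\|_R=\|f\|_{S^2_R}$, and write $f\in S^2$ if this is finite. In Sections 2--4, constants depend only on $d,m,\mu,k$ unless we say otherwise. Like $C$, the exponent $p_0$ is enlarged finitely many times. Since $\rho_{k,p}\le C$, we may replace $\rho$ by $\min(\rho,C)$, and we assume $\rho\le\omega\le C$.

\section{Homogenization and approximate correctors}

Subdividing and covering cubes gives
\begin{equation}\label{norms}
\|f\|_{2R}\le\|f\|_R,\qquad C^{-1}\|f\|_{S^q_R}\le\|f\|_{S^q_r}\le(R/r)^{d/q}\|f\|_{S^q_R}\quad\text{for }r\le R.
\end{equation}
These norms are translation invariant, so Minkowski's inequality gives
\begin{equation}\label{trans}
\|f(\cdot+z)-f\|_R\le|z|\,\|\nabla f\|_R,\qquad \|\zeta*f\|_R\le\|\zeta\|_{L^1}\|f\|_R .
\end{equation}
We write $T_j=2^{-j}T$. Since $s\rho(s)\le2\int_{s/2}^s\rho$, we have
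\begin{equation}\label{sum}
\sum_{j\ge0}T_j\,\rho(\tau T_j)\le2\tau^{-1}\Lambda(T)\qquad\text{for }0<\tau\le1.
\end{equation}

The following lemma uses only \eqref{ell}. See \cite[Proposition 5.1 and Remark 5.2]{S15} and \cite[Section 3]{SZ}.

\begin{lemma}\label{res}
Let $F,E\in S^2$ and $T>0$. The system $\cL_1(u)+T^{-2}u=F+\dv E$ in $\R^d$ has exactly one solution with $u,\nabla u\in S^2$, and
\[
\|\nabla u\|_T+T^{-1}\|u\|_T\le C\{\|E\|_T+T\|F\|_T\}.
\]
There is $\bar q=\bar q(d,m,\mu)>2$ such that $\|\nabla u\|_{S^q_T}\le C\{\|E\|_{S^q_T}+T\|F\|_T\}$ for $2\le q\le\bar q$.
\end{lemma}

The lemma defines $\chi_T$ and gives
\begin{equation}\label{crude}
T^{-1}\|\chi_T\|_T+\|\nabla\chi_T\|_{S^{\bar q}_T}\le C.
\end{equation}
We usually fix $j,\beta$ and omit them. We put $e=\nabla P_j^\beta$ and $\cF_T=A(e+\nabla\chi_T)$, so that $\dv\cF_T=T^{-2}\chi_T$.

We recall some facts from \cite{JKO} and \cite[Sections 2 and 3]{SZ}. The mean value $\langle f\rangle$ is the constant to which $f(\cdot/\e)$ converges in distributions as $\e\to0$. The Hilbert space $B^2$ is the completion of the trigonometric polynomials in the norm $\langle|f|^2\rangle^{1/2}$. The exponentials $e^{i\lambda\cdot x}$ form an orthonormal basis, and $\|f\|_{B^2}\le C\|f\|_R$ for every $R$. Let $V_{\rm pot}$ be the closure in $B^2$ of the gradients of trigonometric polynomials. Then $\psi\in V_{\rm pot}$ and $\widehat A$ are determined by
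\begin{equation}\label{psi}
\langle A(e+\psi)\cdot\xi\rangle=0\quad\text{for all }\xi\in V_{\rm pot},\qquad \widehat Ae=\langle A(e+\psi)\rangle .
\end{equation}
The matrix $\widehat A$ satisfies \eqref{ell} with a constant depending on $d,m,\mu$, and $\widehat{A^*}=(\widehat A)^*$. Weak $H^1$ limits of solutions of $\cL_\e(u_\e)=F$ solve $\cL_0(u)=F$. The functions $\chi_T$ and $\nabla\chi_T$ are Weyl almost-periodic, $\langle\chi_T\rangle=0$, $\nabla\chi_T\in V_{\rm pot}$, and $\nabla\chi_T\to\psi$ in $B^2$. Finally,
\begin{equation}\label{meaneq}
\langle\cF_T\cdot\nabla v\rangle+T^{-2}\langle\chi_T\cdot v\rangle=0\qquad\text{if }v\in H^1_{\rm loc}\text{ and }v,\nabla v\in B^2.
\end{equation}

\begin{remark}\label{scale}
The adjoint $A^*$ satisfies the same hypotheses as $A$. The matrix $A(\lambda\,\cdot)$ satisfies them with modulus $\rho(\lambda\,\cdot)$, and has the same homogenized matrix as $A$. Its approximate corrector with parameter $T$ is $\lambda^{-1}\chi_{\lambda T}(\lambda x)$, and $\omega(T)$ becomes $\omega(\lambda T)$.
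\end{remark}

The next two lemmas are forms of estimates in \cite{S15,AGK,SZ}. We prove them in order to control the constants.

\begin{lemma}\label{diff}
For $0<L\le T$ and all $y_1,z_1,\dots,y_k,z_k$,
\[
T^{-1}\|\cD\chi_T\|_T+\|\cD\nabla\chi_T\|_T+\|\cD\cF_T\|_T\le C\,\Sigma_L .
\]
\end{lemma}

\begin{proof}
Let $X=e+\nabla\chi_T$ and $1/q_n=1/\bar q+n/p$. Take $p_0$ so large that $q_k\ge2$. We show by induction on $|J|$ that
\begin{equation}\label{ind}
\|\cD_JX\|_{S_T^{q_{|J|}}}\le C\,\Sigma_T(J).
\end{equation}
For $J=\emptyset$ this is \eqref{crude}. Let $J\ne\emptyset$. Repeated use of the rule $\cD_{yz}(fh)=f(\cdot+y)\cD_{yz}h+(\cD_{yz}f)h(\cdot+z)$ gives
\[
\cD_J\cF_T=A\Big(\cdot+\sum_{i\in J}y_i\Big)\nabla\cD_J\chi_T+E_J .
\]
Here $E_J$ is the sum, over $\emptyset\ne J'\subset J$, of a translate of $\cD_{J'}A$ times a translate of $\cD_{J\setminus J'}X$. By H\"older's inequality and the induction hypothesis, the norm of $E_J$ in $S_T^{q_{|J|}}$ is at most $C\Sigma_T(J)$.

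Since $\dv\cD_J\cF_T=T^{-2}\cD_J\chi_T$, Lemma \ref{res} applies to $\cD_J\chi_T$ with a translate of $A$. It gives \eqref{ind}, and also $T^{-1}\|\cD_J\chi_T\|_T+\|\cD_J\cF_T\|_T\le C\Sigma_T(J)$. Finally, $\Sigma_T\le C\Sigma_L$ by \eqref{norms}.
\end{proof}

\begin{lemma}\label{poinc}
Let $f,\nabla f\in S^2$, $\langle f\rangle=0$ and $L,R>0$. Suppose that $\|\cD f\|_R\le M\Sigma_L$ for all $y_1,z_1,\dots,y_k,z_k$. Then
\[
\|f\|_R\le M\rho(L)+2^kL\|\nabla f\|_R .
\]
\end{lemma}

\begin{proof}
Take $0\le\zeta\in C_0^\infty$ with $\int\zeta=1$. As $N\to\infty$, the functions $x\mapsto\int f(x+Ny)\zeta(y)\,dy$ tend to $0$ at $x=0$, and their gradients are $O(1/N)$. So they tend to $0$ locally uniformly. Minkowski's inequality on each cube then gives $\|f\|_R\le\sup_y\|f(\cdot+y)-f\|_R$. By \eqref{trans},
\[
\|f\|_R\le\sup_y\inf_{|z|\le L}\|\cD_{yz}f\|_R+L\|\nabla f\|_R .
\]
The function $\cD_{yz}f$ again has mean zero, and $\|\nabla\cD_{yz}f\|_R\le2\|\nabla f\|_R$. Apply the last display $k$ times and use \eqref{H}.
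\end{proof}

\section{Estimates of approximate correctors}

In this section we estimate $\chi_T$ and its flux on cubes of side $T$. Define
\[
w_T=\chi_{2T}-\chi_T,\qquad v_T=w_{2T}-\tfrac14w_T .
\]
By \eqref{chi}, $\cL_1(w_T)=T^{-2}(\chi_T-\frac14\chi_{2T})$. Hence $\cL_1(v_T)=T^{-2}(\frac14w_T-\frac1{16}w_{2T})$, which is the same as
\begin{equation}\label{veq}
\cL_1(v_T)+(4T)^{-2}v_T=\tfrac{15}{64}T^{-2}w_T .
\end{equation}
The right side involves only the increment $w_T$. Lemma \ref{res} and \eqref{norms} give
\begin{equation}\label{vest}
\|v_T\|_T+T\|\nabla v_T\|_T\le C\|w_T\|_T .
\end{equation}

\begin{theorem}\label{key}
For every $T>0$,
\begin{equation}\label{keyest}
\|\chi_T\|_T\le\sum_{j\ge0}\|w_{T_j}\|_{T_j}\le C\Lambda(T).
\end{equation}
\end{theorem}

\begin{proof}
Let $0<\tau\le1$. The function $v_T$ is a linear combination of $\chi_T,\chi_{2T},\chi_{4T}$. So it has mean zero, and $\|\cD v_T\|_T\le CT\Sigma_{\tau T}$ by Lemma \ref{diff}. Lemma \ref{poinc} with $L=\tau T$, together with \eqref{vest}, yields
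\[
\|v_T\|_T\le CT\rho(\tau T)+C\tau\|w_T\|_T,
\]
with $C$ independent of $\tau$. Fix $\tau$ so that $C\tau\le1/4$. Since $w_{2T}=v_T+\frac14w_T$,
\[
\|w_{2T}\|_{2T}\le\|w_{2T}\|_T\le\tfrac12\|w_T\|_T+CT\rho(\tau T).
\]
The series in \eqref{keyest} converges by \eqref{crude}. Apply the last inequality at $T_1,T_2,\dots$, add, and absorb half of the series on the left. With \eqref{sum}, this gives the second inequality in \eqref{keyest}. The first follows from $\chi_T=\chi_{T_n}+\sum_{j=1}^nw_{T_j}$, \eqref{norms} and \eqref{crude}, on letting $n\to\infty$.
\end{proof}

Summing the increments over the scales above $T$ would bring back the integral in \eqref{old}. We therefore estimate $\psi$ directly.

\begin{theorem}\label{B2thm}
For every $T>0$, $\|\psi-\nabla\chi_T\|_{B^2}\le C\omega(T)$. Consequently $|\langle\cF_T\rangle-\widehat Ae|\le C\omega(T)$.
\end{theorem}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $B^2$. Letting $T\to\infty$ in Lemma \ref{diff}, we get $\|\cD\psi\|\le C\Sigma_L$ for every $L>0$.

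Let $\Pi_t$ be the orthogonal projection onto the frequencies $0<|\lambda|\le1/t$. It commutes with translations. If $f=\Pi_tf$, Parseval's identity gives $\|f(\cdot+z)-f\|\le\frac12\|f\|$ for $|z|\le t/2$. It also shows that $\|f(\cdot+y)-f\|^2$ has mean value $2\|f\|^2$ as a function of $y$. Therefore
\[
\|f\|\le\sup_y\|f(\cdot+y)-f\|\le\sup_y\inf_{|z|\le t/2}\|\cD_{yz}f\|+\tfrac12\|f\|.
\]
Absorb the last term and iterate $k$ times, starting from $f=\Pi_t\psi$. This gives
\begin{equation}\label{low}
\|\Pi_t\psi\|\le C\rho(t/2)\qquad\text{for all }t>0.
\end{equation}

Since $\psi\in V_{\rm pot}$, we can write $\psi=\sum_{\lambda\ne0}\nabla(c_\lambda e^{i\lambda\cdot x})$. Split the frequencies $|\lambda|>1/T$ into the shells $1/T_j<|\lambda|\le1/T_{j+1}$. By \eqref{low} and \eqref{sum},
\[
\Big(\sum_{|\lambda|>1/T}|c_\lambda|^2\Big)^{1/2}\le\sum_{j\ge0}T_j\|\Pi_{T_{j+1}}\psi\|\le C\Lambda(T).
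\]
Also $\|\Pi_T\psi\|\le C\rho(T/2)\le C\omega(T)$. Hence a suitable finite part of $\sum_{|\lambda|>1/T}c_\lambda e^{i\lambda\cdot x}$ is a real trigonometric polynomial $v$ with
\[
\|\psi-\nabla v\|+T^{-1}\|v\|\le C\omega(T).
\]
Test \eqref{meaneq} with $\chi_T-v$ and \eqref{psi} with its gradient, and subtract. We obtain
\[
\mu\|\nabla\chi_T-\psi\|^2+T^{-2}\|\chi_T\|^2\le\langle A(\nabla\chi_T-\psi)\cdot(\nabla v-\psi)\rangle+T^{-2}\langle\chi_T\cdot v\rangle .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

To handle the flux we enlarge the system. Add unknowns $h=(h_{\ell i}^\alpha)$, with $1\le\ell,i\le d$ and $1\le\alpha\le m$. For $\xi\in\R^{d\times m}$ put $(\iota\xi)_{n\ell i}^\alpha=\delta_{n\ell}\xi_i^\alpha$. Then $|\iota\xi|=\sqrt d\,|\xi|$, and $\dv(\iota\cF)=\nabla\cF$ for any field $\cF$. Define
\begin{equation}\label{big}
\widetilde A(y)(\xi,\eta)=\big(A(y)\xi,\ \eta+\kappa\,\iota A(y)\xi\big),\qquad \kappa=\mu^{3/2}d^{-1/2}.
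\end{equation}
We have $\widetilde A(\xi,\eta)\cdot(\xi,\eta)\ge\frac\mu2|\xi|^2+\frac12|\eta|^2$, and $\widetilde A$ is an affine function of $A$. So $\widetilde A$ satisfies our hypotheses, with $m(1+d^2)$ unknowns and modulus $C\rho$. After $p_0$ is increased, every result already proved for $A$ holds for $\widetilde A$. Let $\widetilde\chi_T$ denote its approximate corrector.

\begin{lemma}\label{flux}
There are $\phi_T\in H^1_{\rm loc}$ and $b_T\in S^2$ such that $\phi_{T,\ell ij}^{\alpha\beta}=-\phi_{T,i\ell j}^{\alpha\beta}$,
\begin{equation}\label{dec}
a_{ij}^{\alpha\beta}+a_{i\ell}^{\alpha\gamma}\partial_\ell\chi_{T,j}^{\gamma\beta}-\widehat a_{ij}^{\alpha\beta}=\partial_\ell\phi_{T,\ell ij}^{\alpha\beta}+b_{T,ij}^{\alpha\beta},
\end{equation}
and, for every $r>0$,
\begin{equation}\label{fluxest}
\|\chi_T\|_r+\|\phi_T\|_r+T\|b_T\|_r\le C\{\|\widetilde\chi_T\|_r+\Lambda(T)\}.
\end{equation}
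In particular, the left side is at most $C\Lambda(T)$ when $r=T$.
\end{lemma}

\begin{proof}
Fix $j,\beta$. As in \cite{S15}, let $f=(f_i^\alpha)$ be the solution of
\[
-\Delta f+T^{-2}f=\cF_T-\langle\cF_T\rangle
\]
given by Lemma \ref{res}. The equation shows that $\langle f\rangle=0$, and interior estimates give $\nabla^2f\in S^2$. The function $h=\kappa\nabla f$ satisfies $-\dv(\nabla h+\kappa\iota\cF_T)+T^{-2}h=0$. By uniqueness, $(\chi_T,\kappa\nabla f)$ is the approximate corrector of $\widetilde A$ for the linear function $(P_j^\beta,0)$. Hence
\begin{equation}\label{gradf}
\|\chi_T\|_r+\|\nabla f\|_r\le C\|\widetilde\chi_T\|_r ,
\end{equation}
and $\|\widetilde\chi_T\|_T\le C\Lambda(T)$ by Theorem \ref{key}.

Lemmas \ref{res} and \ref{diff} give $\|\cD f\|_T\le CT^2\Sigma_T$. Lemma \ref{poinc} with $L=R=T$ then yields $\|f\|_T\le CT^2\rho(T)+CT\Lambda(T)\le CT\Lambda(T)$. Comparing $f(x)$ with its average over $Q(x,T)$ and using \eqref{trans}, we get
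\begin{equation}\label{fest}
\|f\|_r\le\|f\|_T+CT\|\nabla f\|_r\le CT\{\Lambda(T)+\|\widetilde\chi_T\|_r\}.
\end{equation}
Next, $(-\Delta+T^{-2})\dv f=T^{-2}\chi_T$. Thus $\dv f=\mathcal K_T*\chi_T$, where $\mathcal K_T$ is the kernel of $(1-T^2\Delta)^{-1}$. Since $\|\nabla\mathcal K_T\|_{L^1}=C/T$,
\begin{equation}\label{divf}
T\|\nabla\dv f\|_r\le C\|\chi_T\|_r .
\end{equation}
Now set
\[
\phi_{\ell i}=\partial_if_\ell-\partial_\ell f_i,\qquad b=T^{-2}f-\nabla\dv f+\langle\cF_T\rangle-\widehat Ae .
\]
Then \eqref{dec} holds. Estimate \eqref{fluxest} follows from \eqref{gradf}--\eqref{divf} and Theorem \ref{B2thm}.
\end{proof}

We shall use \eqref{dec} as follows. For $V=(V_j^\beta)\in C_0^\infty(\R^d)$, write $\chi_TV=\chi_{T,j}^\beta V_j^\beta$. The field $\partial_\ell(\phi_{T,\ell ij}^{\alpha\beta}V_j^\beta)$ is in $L^2$, has compact support, and is divergence free by skew-symmetry. Hence, for every $v$ of class $H^1$ near the support of $V$,
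\begin{equation}\label{two}
\begin{gathered}
\int\big\{A(V+\nabla(\chi_TV))-\widehat AV\big\}\cdot\nabla v=\int E_V\cdot\nabla v,\\
|E_V|\le C\big\{|b_T||V|+(|\chi_T|+|\phi_T|)|\nabla V|\big\},
\end{gathered}
\end{equation}
where $E_V$ does not depend on $v$.

\section{Uniform interior estimates and proof of Theorem \ref{T2}}

Fix $0\le\zeta\in C_0^\infty(B(0,1))$ with $\int\zeta=1$, and put $\zeta_t=t^{-d}\zeta(\cdot/t)$. Given $u$, let $\ell_r$ be its best affine approximation in $L^2(B_r)$, and set
\[
H(r)=\frac1r\Big(\fint_{B_r}|u-\ell_r|^2\Big)^{1/2},\qquad h(r)=|\nabla\ell_r|.
\]

\begin{lemma}\label{step}
There is $\theta=\theta(d,m,\mu,k)\in(0,1/4)$ such that, if $\cL_1(u)=0$ in $B_r$, then
\[
H(\theta r)\le\tfrac12H(r)+C\omega(r)\{H(r)+h(r)\}.
\]
\end{lemma}

\begin{proof}
By Remark \ref{scale} we may take $r=1$. Write $H,h,\omega$ for the values at $1$, and let $M=\nabla\ell_1$. By Lemma \ref{flux}, the functions $\chi_1,\phi_1,b_1$, and their analogues for $A^*$, have $L^2(B_1)$ norms at most $C\omega$.

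The function $v=u-\ell_1-\chi_1M$ satisfies $\cL_1(v)=\chi_1M$. Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\|v\|_{H^1(B_{3/4})}\le C(H+\omega h).
\end{equation}
For $\varphi\in C_0^\infty(B_{3/4})$, test the equation of $v$ with $\varphi+\chi_1^*\nabla\varphi$. Use \eqref{two} for $A^*$ with $V=\nabla\varphi$. Since $\omega\le C$, we find
\[
\Big|\int\widehat A\nabla v\cdot\nabla\varphi\Big|\le C\omega(H+h)\|\varphi\|_{C^2}.
\]
Let $0<t<1/4$. Taking $\varphi=\zeta_t(x-\cdot)e^\beta$ shows that $|\cL_0(\zeta_t*v)|\le C_t\omega(H+h)$ in $B_{1/2}$. Let $v_0$ solve $\cL_0(v_0)=0$ in $B_{1/2}$ with the boundary values of $\zeta_t*v$. The energy estimate gives $\|v_0-\zeta_t*v\|_{L^2(B_{1/2})}\le C_t\omega(H+h)$. By \eqref{cacc}, $\|v-\zeta_t*v\|_{L^2(B_{1/2})}\le Ct(H+\omega h)$. Therefore
\[
\mathcal E:=\|u-\ell_1-v_0\|_{L^2(B_{1/2})}\le CtH+C_t\omega(H+h).
\]
Taylor's formula and the interior $C^2$ estimate for $\cL_0$ now give
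\[
H(\theta)\le C\theta\|v_0\|_{L^2(B_{1/2})}+C\theta^{-1-d/2}\mathcal E\le C\theta H+C\theta^{-1-d/2}\mathcal E .
\]
Choose first $\theta$ and then $t$ small.
\end{proof}

\begin{theorem}\label{interior}
Let $\cL_1(u)=F$ in $B_R$, let $0<r\le R$, and put $R_j=2^{-j}R$. Then
\begin{equation}\label{intgen}
\Big(\fint_{B_r}|\nabla u|^2\Big)^{1/2}\le CK(r,R)\Big\{\Big(\fint_{B_R}|\nabla u|^2\Big)^{1/2}+\sum_{j\ge0,\ R_j\ge r}R_j\Big(\fint_{B_{R_j}}|F|^2\Big)^{1/2}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $F=0$. We may assume $r\le R/2$. The function $\ell_{\theta s}-\ell_s$ is the orthogonal projection of $u-\ell_s$ onto the affine functions in $L^2(B_{\theta s})$. Hence $h(\theta s)\le h(s)+C_1H(s)$. By Lemma \ref{step}, $\Phi=h+2C_1H$ satisfies
\begin{equation}\label{iter}
\Phi(\theta s)\le(1+C\omega(s))\Phi(s)\qquad\text{for }s\le R.
\end{equation}
Choose $n\ge0$ with $\theta^{n+1}R<2r\le\theta^nR$. Since $\omega$ is nonincreasing and $(t\omega)'=\rho$,
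\begin{equation}\label{dini}
c\sum_{j=0}^{n-1}\omega(\theta^jR)\le\int_r^R\frac{\omega(t)}t\,dt=\omega(r)-\omega(R)+\int_r^R\frac{\rho(t)}t\,dt .
\end{equation}
Thus $\Phi(\theta^nR)\le CK(r,R)\Phi(R)$. Caccioppoli's inequality on $B_{2r}$ and Poincar\'e's inequality on $B_R$ give \eqref{intgen}.

In general, let $u^j$ solve $\cL_1(u^j)=0$ in $B_{R_j}$ with the boundary values of $u$. Then
\[
\fint_{B_{R_j}}|\nabla(u-u^j)|^2\le CR_j^2\fint_{B_{R_j}}|F|^2 .
\]
If $R_{n+1}<r\le R_n$, write $u=u^0+\sum_{j=1}^n(u^j-u^{j-1})+(u-u^n)$ in $B_r$. Apply the homogeneous case to $u^0$ in $B_R$ and to $u^j-u^{j-1}$ in $B_{R_j}$, and add the results.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Estimate \eqref{B2} is Theorem \ref{B2thm}. Choose $c_0\le1$ with $C_*c_0\le1/2$, where $C_*$ is the constant in Theorem \ref{interior}. Suppose $\rho(r)\le c_0$. Then $K(t,s)\le(s/t)^{1/2}$ for $r\le t\le s$. Apply \eqref{intgen} to $v_s$. By \eqref{veq}, \eqref{vest} and \eqref{norms},
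\[
t\|\nabla v_s\|_t\le C(t/s)^{1/2}\{\|w_s\|_r+\|v_s\|_r\}\qquad\text{for }r\le t\le s.
\]
Compare the averages of $v_s$ over the concentric cubes of sides $2^{-j}t\ge r$, using Poincar\'e's inequality at each step. Summing the resulting geometric series gives
\[
\|v_s\|_r\le\|v_s\|_t+C(t/s)^{1/2}\{\|w_s\|_r+\|v_s\|_r\}.
\]
Fix $\tau\le1$ with $C\tau^{1/2}\le1/5$. If $\tau s\ge r$, we take $t=\tau s$ and obtain
\[
\|v_s\|_r\le\tfrac14\|w_s\|_r+C\|v_s\|_s .
\]
If $\tau s<r$, the same inequality follows from \eqref{norms}. With \eqref{vest}, we conclude that
\[
\|w_{2s}\|_r\le\tfrac12\|w_s\|_r+C\|w_s\|_s\qquad\text{for all }s>0.
\]
The series $\sum_j\|w_{T_j}\|_r$ converges, since $\|\chi_s\|_r\le Cs$ for $s\le r$. Summing over $s=T_1,T_2,\dots$ and using Theorem \ref{key}, we get
\begin{equation}\label{locsum}
\|\chi_T\|_r\le\sum_{j\ge0}\|w_{T_j}\|_r\le C\Lambda(T).
\end{equation}

Next let $r'=\Lambda(T)/c_0$. If $r'\le T$, then $\rho(r')\le\Lambda(r')/r'\le c_0$, and \eqref{locsum} holds at $r'$. If $r'>T$, then $\|\chi_T\|_{r'}\le C\Lambda(T)$ by Theorem \ref{key}. In both cases \eqref{norms} gives \eqref{loc} for every $r\ge\Lambda(T)$.

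Taking a fixed $r$ with $\rho(r)\le c_0$, we also see that $\|\chi_T\|_1\le C_\rho\Lambda(T)$. A uniformly almost-periodic $A$ is uniformly continuous. For such $A$ and $T\ge1$, the local $W^{1,q}$ estimates for \eqref{chi} and the Sobolev embedding give
\[
\|\chi_T\|_{L^\infty}\le C_A(\|\chi_T\|_1+1)\le C_{A,\rho}\Lambda(T),
\]
because $\Lambda(T)\ge\Lambda(1)>0$.

Finally, suppose that $\rho$ is integrable. By \eqref{locsum}, $\sum_n\|w_{2^n}\|_1<\infty$, so $\chi_{2^n}$ converges in $S^2_1$. The gradients converge too, by Caccioppoli's inequality. The limit is the required corrector.
\end{proof}

\section{Convergence rates}

By Remark \ref{scale}, we may regard $\cL_\e$ as the operator $\cL_1$ of the matrix $A^\e=A(\cdot/\e)$. Let $\chi,\phi,b$ be the functions of Lemma \ref{flux} for $A^\e$ with parameter $1$. Thus $\chi(x)=\e\chi_{1/\e}(x/\e)$. Put $\omega_\e=\omega(1/\e)$. Theorem \ref{T2} for the enlarged system, \eqref{fluxest} and \eqref{norms} give
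\begin{equation}\label{small}
\|\chi\|_\delta+\|\phi\|_\delta+\|b\|_\delta\le C\delta\qquad\text{for }\delta\ge\omega_\e .
\end{equation}

Let $\Omega$ be a bounded Lipschitz domain; constants may now depend on it. Put $\Omega_t=\{x\in\Omega:\dist(x,\partial\Omega)<t\}$. Let $0\le\eta\le1$ vanish on $\Omega_{2\delta}$ and outside $\Omega$, equal $1$ on $\Omega\setminus\Omega_{3\delta}$, and satisfy $|\nabla\eta|\le1/\delta$. Set
\[
V=\zeta_\delta*(\eta\nabla u_0),\qquad w=u_\e-u_0-\chi V .
\]
Then $V=0$ on $\Omega_\delta$, and $w\in H_0^1(\Omega)$.

\begin{lemma}\label{bil}
Let $\delta\ge\omega_\e$ and $u_0\in H^2_{\rm loc}(\Omega)$. Then $\|\chi V\|_{L^2}\le C\delta\|\nabla u_0\|_{L^2(\Omega)}$, and for $v\in H^1_0(\Omega)$,
\begin{equation}\label{bilest}
\begin{aligned}
\Big|\int_\Omega A^\e\nabla w\cdot\nabla v\Big|\le{}&C\|\nabla u_0\|_{L^2(\Omega_{3\delta})}\|\nabla v\|_{L^2(\Omega_{4\delta})}\\
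&+C\delta\big\{\|\nabla u_0\|_{L^2(\Omega)}+\|\nabla^2u_0\|_{L^2(\Omega\setminus\Omega_{2\delta})}\big\}\|\nabla v\|_{L^2(\Omega)}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The equations for $u_\e$ and $u_0$, together with \eqref{two}, give
\begin{equation}\label{weq}
\int_\Omega A^\e\nabla w\cdot\nabla v=\int_\Omega\big\{(\widehat A-A^\e)(\nabla u_0-V)-E_V\big\}\cdot\nabla v .
\end{equation}
By the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{equation}\label{smooth}
\|h\,(\zeta_\delta*f)\|_{L^2}\le C\|h\|_\delta\|f\|_{L^2}
\end{equation}
for all $h,f$. With \eqref{small}, this bounds $\chi V$ and $|b||V|$ in $L^2$ by $C\delta\|\nabla u_0\|_{L^2(\Omega)}$.

Now let $f=\eta\nabla u_0$. Then $|\nabla f|\le f_1+f_2$, where
\[
f_1=\delta^{-1}|\nabla u_0|\mathbf 1_{\Omega_{3\delta}},\qquad f_2=|\nabla^2u_0|\mathbf 1_{\Omega\setminus\Omega_{2\delta}} .
\]
Hence $|\nabla V|\le\zeta_\delta*(f_1+f_2)$ and, for $x\in\Omega$,
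\[
|\nabla u_0-V|(x)\le\delta f_1(x)+\delta\int_0^1\!\!\int\zeta(y)(f_1+f_2)(x-s\delta y)\,dy\,ds .
\]
Insert these bounds in \eqref{weq}. By \eqref{small} and \eqref{smooth}, the terms containing $f_i$ have $L^2$ norm at most $C\delta\|f_i\|_{L^2}$. Those containing $f_1$ vanish on $\Omega\setminus\Omega_{4\delta}$. This proves \eqref{bilest}.
\end{proof}

\begin{lemma}\label{rough}
Let $0<\gamma\le1/2$. Suppose that $\|F\|_{L^2(\Omega)}\le M$ and $\|\nabla u_0\|_{L^2(\Omega_t)}\le Mt^\gamma$ for all $t>0$. Then
\[
\|u_\e-u_0\|_{L^2(\Omega)}+\|\nabla u_\e\|_{L^2(\Omega_{4\omega_\e})}\le CM\omega_\e^\gamma .
\]
\end{lemma}

\begin{proof}
Take $\delta=4\omega_\e\le C$. The interior $H^2$ estimate for $\cL_0$, summed over dyadic layers, gives
\[
\int_{\Omega\setminus\Omega_{2\delta}}|\nabla^2u_0|^2\le C\int_\Omega|F|^2+C\int_{\Omega\setminus\Omega_\delta}\frac{|\nabla u_0|^2}{\dist(x,\partial\Omega)^2}\le CM^2\delta^{2\gamma-2}.
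\]
Taking $v=w$ in \eqref{bilest}, we get $\|w\|_{H^1(\Omega)}\le CM\delta^\gamma$. The lemma follows, because $\|\chi V\|_{L^2}\le CM\delta$ and $\nabla u_\e=\nabla u_0+\nabla w$ on $\Omega_\delta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Take $\delta=\omega_\e$.

\emph{Proof of \eqref{L2}.} Assume $\|u_0\|_{H^2(\Omega)}=1$, and extend $u_0$ to a compactly supported function with $\|u_0\|_{H^2(\R^d)}\le C$. By the trace inequality, the $L^2$ norm of $\nabla u_0$ on the $t$-neighborhood of $\partial\Omega$ is at most $Ct^{1/2}$. So \eqref{bilest} becomes
\begin{equation}\label{bil2}
\Big|\int_\Omega A^\e\nabla w\cdot\nabla v\Big|\le C\delta^{1/2}\|\nabla v\|_{L^2(\Omega_{4\delta})}+C\delta\|\nabla v\|_{L^2(\Omega)} .
\end{equation}
In particular $\|w\|_{H^1(\Omega)}\le C\delta^{1/2}$.

Let $\|G\|_{L^2(\Omega)}=1$, and let $U_\e,U_0\in H_0^1(\Omega)$ solve $\cL_\e^*(U_\e)=\cL_0^*(U_0)=G$. In a bounded $C^{1,\alpha}$ domain, the Green matrix of a constant-coefficient system satisfying \eqref{ell} has gradient bounded by $C|x-y|^{1-d}$ \cite{AL,DM}. By the Cauchy--Schwarz inequality,
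\[
|\nabla U_0(x)|^2\le C\int_\Omega|x-y|^{\frac12-d}\,dy\int_\Omega|x-y|^{\frac32-d}|G(y)|^2\,dy .
\]
The first integral is bounded. Since $|\Omega_t\cap B(y,s)|\le Cts^{d-1}$ for all $s,t$, a dyadic decomposition gives $\int_{\Omega_t}|x-y|^{3/2-d}dx\le Ct$. Thus $\|\nabla U_0\|_{L^2(\Omega_t)}\le Ct^{1/2}$. Lemma \ref{rough} for $A^*$ yields $\|\nabla U_\e\|_{L^2(\Omega_{4\delta})}\le C\delta^{1/2}$.

Now \eqref{bil2} with $v=U_\e$ gives $|\int_\Omega G\cdot w|\le C\delta$. Hence $\|w\|_{L^2(\Omega)}\le C\delta$. Since $\|\chi V\|_{L^2}\le C\delta$, this proves \eqref{L2}.

\emph{Proof of \eqref{H1}.} Let $A$ be uniformly almost-periodic and $\e\le1$. Then $\widetilde A$ is uniformly almost-periodic too. Use the $L^\infty$ bound of Theorem \ref{T2} for $\widetilde A$, and let $r\to0$ in \eqref{fluxest}. This gives
\begin{equation}\label{sup}
\|\chi\|_{L^\infty}+\|\phi\|_{L^\infty}+\|b\|_{L^\infty}\le C\delta .
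\end{equation}
Testing the equation of $\chi$ with $\chi|Z|^2$, where $Z\in C_0^\infty$, gives
\[
\int|\nabla\chi|^2|Z|^2\le C\int|Z|^2+C\int|\chi|^2|\nabla Z|^2 .
\]
By \eqref{sup} and density, $\|\chi Z\|_{H^1}\le C\{\|Z\|_{L^2}+\delta\|\nabla Z\|_{L^2}\}$ for all $Z\in H^1(\R^d)$.

Let $\widetilde\eta=\max\{0,1-\dist(x,\Omega)/\delta\}$ and $f=\eta\nabla u_0$, and take
\[
Z=\widetilde\eta\nabla u_0-V=(\widetilde\eta-\eta)\nabla u_0+(f-\zeta_\delta*f).
\]
The first term on the right is supported within distance $3\delta$ of $\partial\Omega$, and $\|\nabla f\|_{L^2}\le C\delta^{-1/2}$. Hence $\|Z\|_{L^2}+\delta\|\nabla Z\|_{L^2}\le C\delta^{1/2}$. Since $u_\e-u_0-\chi\nabla u_0=w-\chi Z$ in $\Omega$, we obtain \eqref{H1}.

\emph{Proof of \eqref{Cs}.} We use two estimates of Shen \cite[Theorems 3.4 and 1.4]{S15}, whose constants do not depend on $\e$. If $\cL_\e(v)=G+\dv E$ in $B_{2r}$, then
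\begin{equation}\label{Sh1}
r^\sigma[v]_{C^\sigma(B_r)}\le C\sup_{B_{2r}}\big(|v|+r^2|G|+r|E|\big).
\end{equation}
If $\cL_\e(v)=\dv E$ in $\Omega$, then
\begin{equation}\label{Sh2}
\|v\|_{C^\sigma(\overline\Omega)}\le C\|v\|_{C^\sigma(\partial\Omega)}+C\sup_{x\in\Omega,\ r<\operatorname{diam}\Omega}r^{1-\sigma}\Big(\fint_{B(x,r)\cap\Omega}|E|^2\Big)^{1/2}.
\end{equation}
Assume $\|u_0\|_{W^{2,q}(\Omega)}=1$, and extend $u_0$ boundedly to $W^{2,q}(\R^d)$ with compact support. This time let $V=\zeta_\delta*\nabla u_0$ and $w=u_\e-u_0-\chi V$. Then $|V|+\delta|\nabla V|\le C$. By \eqref{sup} and \eqref{Sh1} with $r=\delta$, we have $[\chi]_{C^\sigma(\R^d)}\le C\delta^{1-\sigma}$. Therefore $\|\chi V\|_{C^\sigma}\le C\delta^{1-\sigma}$.

Identity \eqref{weq} still holds. So $\cL_\e(w)=\dv E$ in $\Omega$, with
\[
|E|\le C\{|\nabla u_0-V|+\delta|V|+\delta|\nabla V|\}.
\]
Thus $\|E\|_{L^\infty}\le C$ and $\|E\|_{L^d}\le C\delta$. The $L^2$ average of $E$ in \eqref{Sh2} is then at most $C\min(1,\delta/r)\le C(\delta/r)^{1-\sigma}$. Since $w=-\chi V$ on $\partial\Omega$, \eqref{Sh2} gives $\|w\|_{C^\sigma(\overline\Omega)}\le C\delta^{1-\sigma}$, and \eqref{Cs} follows.
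\end{proof}

\section{Uniform boundary estimates and proof of Theorem \ref{T3}}

Let $\Omega$ be a bounded $C^{1,\alpha}$ domain, and let $u_\e$ solve \eqref{DP} with $\|F\|_{L^q(\Omega)}+\|g\|_{C^{1,\alpha}(\partial\Omega)}\le1$. Decreasing $\alpha$, we may assume $\alpha<1-d/q$. Extend $g$ boundedly to $C^{1,\alpha}(\overline\Omega)$.

Fix a boundary point. Choose Cartesian coordinates centered there in which $\Omega$ is locally $\{x_d>\varphi(x')\}$, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Put $n(x)=x_d-\varphi(x')$ and $\Psi(x)=(x',x_d+\varphi(x'))$. Let $B_r^+$ be the upper half-ball, and fix a smooth domain $W$ with $B_{1/2}^+\subset W\subset B_1^+$. For $r\le r_0$, where $r_0=r_0(\Omega)\le1$ is small, set
\[
D_r=\Psi(B_r^+),\qquad W_r=\Psi(rW),\qquad I_r=\Psi(B_r\cap\{x_d=0\}).
\]
Then $D_{r/2}\subset W_r\subset D_r\subset\Omega$, and the domains $r^{-1}W_r$ have uniformly bounded $C^{1,\alpha}$ character. Let $a_r\in\R^m$ minimize $\|u_\e-g-an\|_{L^2(D_r)}$ over $a\in\R^m$. In this section
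\[
H(r)=\frac1r\Big(\fint_{D_r}|u_\e-g-a_rn|^2\Big)^{1/2},\qquad h(r)=1+|a_r| .
\]

\begin{lemma}\label{bstep}
There is $\theta\in(0,1/16)$, independent of $\e$ and of the boundary point, such that for $0<r\le r_0$,
\[
H(\theta r)\le\tfrac12H(r)+C\{\omega(r/\e)+r^\alpha\}\{H(r)+h(r)\}.
\]
\end{lemma}

\begin{proof}
Write $\delta=\omega(r/\e)$, $H=H(r)$, $h=h(r)$ and $\widetilde g=g+a_rn$. Let $U$ solve $\cL_\e(U)=F$ in $W_r$, with $U=\widetilde g$ on $\partial W_r$. We claim that
\begin{equation}\label{U}
\frac1r\Big(\fint_{W_r}|U-\widetilde g|^2\Big)^{1/2}\le C(\delta+r^\alpha)h .
\end{equation}
Let $\ell$ be the first-order Taylor polynomial of $\widetilde g$ at $0$. Then $|\nabla\ell|\le Ch$, and $|\widetilde g-\ell|+r|\nabla(\widetilde g-\ell)|\le Cr^{1+\alpha}h$ in $D_r$. Split $U$ into the solutions with data $(0,\ell)$ and $(F,\widetilde g-\ell)$. By \eqref{L2} in $r^{-1}W_r$, applied after subtracting $\ell(0)$, the first differs from $\ell$ by at most $Cr\delta h$ in $L^2$ average. By the energy estimate, the second has $L^2$ average at most $C(r^{1+\alpha}h+r^{2-d/q})$. This proves \eqref{U}.

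Let $N=H+(\delta+r^\alpha)h$. The function $v=u_\e-U$ satisfies $\cL_\e(v)=0$ in $D_{r/2}$ and vanishes on $I_{r/2}$. By \eqref{U}, its $L^2$ average over $D_{r/2}$ is at most $CrN$. Let $v_0$ solve $\cL_0(v_0)=0$ in $W_{r/4}$ with the boundary values of $v$. Caccioppoli's inequality and Meyers' estimate up to the boundary \cite{M,G}, used locally for $v$ and globally for $v_0$, give an exponent $s>2$ with
\[
\Big(\fint_{W_{r/4}}|\nabla v_0|^s\Big)^{1/s}\le C\Big(\fint_{D_{r/4}}|\nabla v|^s\Big)^{1/s}\le CN .
\]
By H\"older's inequality, Lemma \ref{rough} applies in $r^{-1}W_{r/4}$ with $\gamma=\frac12-\frac1s$. It gives
\begin{equation}\label{vv}
\frac1r\Big(\fint_{W_{r/4}}|v-v_0|^2\Big)^{1/2}\le C\delta^\gamma N .
\end{equation}
Since $v_0=0$ on $I_{r/8}$, the boundary Schauder estimate gives, with $a=\partial_dv_0(0)$,
\[
|v_0(x)-an(x)|\le CNr^{-\alpha}|x|^{1+\alpha}\qquad\text{in }D_{r/16}.
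\]
Now $u_\e-g-(a_r+a)n=(U-\widetilde g)+(v-v_0)+(v_0-an)$. With \eqref{U} and \eqref{vv}, this yields
\[
H(\theta r)\le C\theta^\alpha N+C_\theta\delta^\gamma N+C_\theta(\delta+r^\alpha)h .
\]
Fix $\theta$ with $C\theta^\alpha\le1/4$. By Young's inequality, $C_\theta\delta^\gamma\le\frac14+C\delta$. As $\delta\le C$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Part (i) follows from Theorem \ref{interior} and H\"older's inequality.

For (ii), normalize the data as above. As in Section 4, $h(\theta r)\le h(r)+C_1H(r)$. By Lemma \ref{bstep}, $\Phi=h+2C_1H$ satisfies
\[
\Phi(\theta r)\le\{1+C\omega(r/\e)+Cr^\alpha\}\Phi(r).
\]
The energy estimate gives $\Phi(r_0)\le C$. Iterate as in \eqref{iter}--\eqref{dini}. We find that the $L^2$ average of $u_\e-g$ over $D_r$ is at most $CrK(1,1/\e)$ for $\e\le r\le r_0$. Caccioppoli's inequality, or the energy estimate when $r\ge cr_0$, then gives
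\begin{equation}\label{bdry}
\Big(\fint_{B(x_0,r)\cap\Omega}|\nabla u_\e|^2\Big)^{1/2}\le CK(1,1/\e)\qquad\text{for }x_0\in\partial\Omega,\ r\ge\e .
\end{equation}

Let $x\in\Omega$ and $R=\dist(x,\partial\Omega)$. If $R\ge\e$, then \eqref{bdry} bounds the $L^2$ average of $\nabla u_\e$ over $B(x,R)$. Part (i), rescaled, then bounds its $L^2$ average over $B(x,\e)$ by $CK(1,1/\e)^2$. If $R<\e$, we use \eqref{bdry} with $r=2\e$ at the nearest boundary point. In either case, the classical Schauder estimate at scale $\e$ gives $|\nabla u_\e(x)|\le CK(1,1/\e)^2$. This is \eqref{Lip} with a larger $C_*$.
\end{proof}

\section{Limit-periodic coefficients}

This section proves Theorem \ref{T4}. Let $\rho$ be a positive modulus, and put $d_n=\rho(2^n)-\rho(2^{n+1})\ge0$. Then $\sum_{n\ge j}d_n=\rho(2^j)$.

Both examples depend only on $(x_1,x_2)$, and both rely on the following observation. Suppose that for every $j\in\mathbb Z$ there is a continuous $A_j(x_1,x_2)$, of period $2^j$ in both variables, with
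\begin{equation}\label{lp}
\|A-A_j\|_{L^\infty}\le\tfrac12\rho(2^{j+1}).
\end{equation}
Then $A$ is uniformly almost-periodic and $\rho_A\le\rho$. Indeed, let $2^j\le R<2^{j+1}$. Every translate of $A_j$ equals a translate by some $z$ with $|z|\le R$. Hence $\rho_A(R)\le2\|A-A_j\|_{L^\infty}\le\rho(R)$.

\begin{proof}[\bf Proof of Theorem \ref{T4}(i)]
For $n\ge0$ let
\[
X_n(t)=\big(1+4^n\sin^2(\pi2^{-n}t)\big)^{1/2}-1 .
\]
This function has period $2^n$ and satisfies $0\le X_n(t)\le\pi\min(|t|,2^n)$. Each derivative of positive order is bounded uniformly in $n$.

Let $T\ge1$ and $\lambda=\frac18\min(T,2^n)$. The set of $t\in[0,T]$ with $\dist(t,2^n\mathbb Z)<\lambda$ has measure at most $2\lambda(2^{-n}T+2)\le3T/4$. Off this set, $2^n|\sin(\pi2^{-n}t)|\ge2\lambda\ge1/4$, and so $X_n\ge c\lambda$. Thus $\fint_0^TX_n\ge c\min(T,2^n)$. Moreover,
\[
\sum_{n\ge0}d_n\min(T,2^n)=\int_0^T\sum_{n\ge0,\ 2^n>t}d_n\,dt ,
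\]
and the integrand lies between $\rho(\max(1,2t))$ and $\rho(t)$. So this sum lies between $c\Lambda(T)$ and $\Lambda(T)$, with $c$ depending on $\rho$.

Set $X=c_1\sum_{n\ge0}d_nX_n$ and $A(y)=(1+X'(y_1))^{-1}I$. If $c_1>0$ is small, then $|X'|\le1/2$, and truncating the series at $n=j$ gives \eqref{lp}. We have shown that, for $T\ge1$,
\begin{equation}\label{X}
X\ge0,\qquad X(0)=0,\qquad \sup_{|t|\le T}X(t)\le C\Lambda(T),\qquad \fint_0^TX\ge c\Lambda(T).
\end{equation}

Let $\Omega$ be a smooth, bounded, connected domain that contains $0$ and whose boundary contains a relatively open piece $\Gamma$ of the hyperplane $\{x_1=0\}$. For $F=0$ and $g=x_1$ we have $u_0=x_1$. The function $x_1+\e X(x_1/\e)$ is an exact solution of $\cL_\e(u)=0$. Put
\[
Y_\e=\frac{X(x_1/\e)}{\Lambda(1/\e)},\qquad v_\e=Y_\e-\frac{u_\e-u_0}{\omega(1/\e)} .
\]
Then $\cL_\e(v_\e)=0$ in $\Omega$ and $v_\e=Y_\e$ on $\partial\Omega$. By \eqref{X} and the concavity of $\Lambda$, we have $0\le Y_\e\le C$ in $\Omega$ and $\int_\Omega Y_\e\ge c$ for small $\e$. The maximum principle gives $0\le v_\e\le C$. Also $v_\e=0$ on $\Gamma$.

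Suppose that $\|u_\e-u_0\|_{L^2}/\omega(1/\e)\to0$ along a sequence $\e\to0$. By Caccioppoli's inequality, a subsequence of $v_\e$ converges to some $v\ge0$ in $L^2(\Omega)$, and weakly in $H^1$ locally in $\Omega\cup\Gamma$. Then $\cL_0(v)=0$ in $\Omega$ and $v=0$ on $\Gamma$. Since also $Y_\e\to v$ in $L^2(\Omega)$, we have $\partial_iv=0$ for $i\ge2$. The equation then gives $\partial_1^2v=0$, so $v$ is a multiple of $x_1$. As $v\ge0$ and $0\in\Omega$, it follows that $v=0$. This contradicts $\int_\Omega Y_\e\ge c$, and proves the lower bound for $u_\e-u_0$.

Finally, let $\chi^\e(x)=\e\chi_{1/\e,1}(x/\e)$. The function $w=u_\e-u_0-\chi^\e$ satisfies $\cL_\e(w)=\chi^\e$ in $\Omega$ and $w=-\chi^\e$ on $\partial\Omega$. The maximum principle and the energy estimate give $\|u_\e-u_0\|_{L^2}\le C\e\|\chi_{1/\e}\|_{L^\infty}$. Hence $\|\chi_{1/\e}\|_{L^\infty}\ge c\Lambda(1/\e)$. In the same way, a bounded corrector would give $\|u_\e-u_0\|_{L^2}\le C\e$, which is impossible when $\Lambda$ is unbounded.
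\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}(ii)]
We construct $A$ and $u$ in $\R^2$. For $d>2$ one appends an identity block to $A$, and takes $u$ independent of the other variables.

\emph{Periodic stretchings.} Fix a smooth nonincreasing $\vartheta:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[\frac34,\infty)$. For $j\ge5$ let $L_j=2^j$ and $\kappa_j=c_2d_j$. We take $c_2>0$ small; in particular $\sum\kappa_j\le1/4$ and $\kappa_j|\vartheta'|\le1/2$. On the square $Q(0,L_j)$ define
\[
\Psi_j(x)=\lambda_j(x)x,\qquad \lambda_j(x)=L_j^{\kappa_j\vartheta(\log|x|/\log L_j)} .
\]
This map is the identity for $|x|\ge L_j^{3/4}$, and $L_j^{3/4}<L_j/2$. So it extends to a smooth map of $\R^2$ for which $\Psi_j(x)-x$ has period $L_j$. Its Jacobian matrix is $\lambda_jM_j$, where $\lambda_j$ and
\[
M_j(x)=I+\kappa_j\,\vartheta'\Big(\frac{\log|x|}{\log L_j}\Big)\frac{x\otimes x}{|x|^2}
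\]
are extended periodically. In operator norm,
\begin{equation}\label{Mj}
|M_j|\le1,\qquad |M_j-I|\le C\kappa_j,\qquad |\nabla M_j|\le C\kappa_jL_j^{-1/2}.
\end{equation}
Thus $\Psi_j$ has Lipschitz constant $L_j^{\kappa_j}$, and $\Psi_j(x)=L_j^{\kappa_j}x$ for $|x|\le L_j^{1/2}$. It maps the disk $|x|\le L_j^{3/4}$ to itself, so $|\Psi_j(x)-x|\le L_j$ everywhere.

\emph{The coefficients.} Let $Z_4(x)=x$ and $N_4=I$. For $j\ge5$ put
\[
Z_j=\Psi_j\circ Z_{j-1},\qquad N_j=(M_j\circ Z_{j-1})N_{j-1}.
\]
Then $Z_j(x)-x$ and $N_j$ have period $L_j$, and the Jacobian matrix of $Z_j$ is a positive scalar multiple of $N_j$. The Lipschitz constant of $Z_j$ is at most
\[
s_j=\prod_{i=5}^jL_i^{\kappa_i}\le L_j^{1/4}.
\]
By \eqref{Mj}, $|N_j-N_{j-1}|\le C\kappa_j$, and the Lipschitz constant of $N_j$ exceeds that of $N_{j-1}$ by at most $C\kappa_jL_j^{-1/2}s_{j-1}\le C\kappa_j$. Define
\[
A_j=(\det N_j)\,(N_j^tN_j)^{-1}\quad\text{for }j\ge5,\qquad A_j=I\quad\text{for }j\le4.
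\]
For small $c_2$, these matrices converge uniformly to a symmetric Lipschitz matrix $A$ that is close to $I$, and \eqref{lp} holds.

\emph{The solution.} In two dimensions, the formula for $A_j$ does not change when $N_j$ is multiplied by a scalar. So we may replace $N_j$ in it by the Jacobian matrix of $Z_j=(Z_j^1,Z_j^2)$. This gives
\[
A_j\nabla Z_j^1=(\partial_2Z_j^2,-\partial_1Z_j^2),
\]
which is divergence free.

If $|x|\le L_j^{1/4}$, then $|Z_{j-1}(x)|\le L_j^{1/2}$. At such points $Z_j/s_j=Z_{j-1}/s_{j-1}$ and $A_j=A_{j-1}$. So on each bounded set, both sequences are eventually constant. Hence $u=\lim Z_j^1/s_j$ solves $\dv(A\nabla u)=0$ in $\R^2$, and $u=x_1$ near $0$.

Since $|\Psi_j(y)|\le L_j^{\kappa_j}|y|$, the sequence $|Z_j(x)|/s_j$ is nonincreasing. Also $|Z_j(x)-x|\le2L_j$. Therefore
\[
\sup_{|x|\le L_j}|u(x)|\le3L_j/s_j .
\]
Because the Dini integral diverges,
\[
\lim_{j\to\infty}\log_2s_j=c_2\sum_{i\ge5}i\,d_i\ge c_2\sum_{n\ge5}\rho(2^n)=\infty .
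\]
It follows that $u(x)=o(|x|)$.

\emph{The Dirichlet problem.} Let $0\in\Omega\subset\R^d$, and suppose that $\|\nabla u_\e\|_{L^\infty}\le C\|F\|_{L^\infty}$ holds uniformly in $\e$ when $g=0$. Let $G_\e$ be the Green function, and put $\gamma_\e(y)=\partial_{x_1}G_\e(0,y)$. By duality, $\|\gamma_\e\|_{L^1(\Omega)}\le C$. Since $\cL_\e(\gamma_\e)=0$ in $\Omega\setminus\{0\}$, Moser's local bound and Caccioppoli's inequality show that $\gamma_\e$ is bounded in $H^1_{\rm loc}(\Omega\setminus\{0\})$, uniformly in $\e$.

Take $\eta\in C_0^\infty(\Omega)$ equal to $1$ near $0$, and let $v_\e(x)=\e u(x/\e)$. Green's representation of $\eta v_\e$ and Caccioppoli's inequality give
\[
1=\partial_1v_\e(0)=\int_\Omega A(y/\e)\nabla\eta\cdot\big(v_\e\nabla\gamma_\e-\gamma_\e\nabla v_\e\big)\,dy\le C\|v_\e\|_{L^\infty(\Omega)} .
\]
The right side tends to $0$ with $\e$, which is a contradiction.
\end{proof}

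\begin{thebibliography}{99}
\small

\bibitem{AGK} S. Armstrong, A. Gloria and T. Kuusi, \emph{Bounded correctors in almost periodic homogenization}, Arch. Ration. Mech. Anal. 222 (2016), 393--426.

\bibitem{AS} S. Armstrong and Z. Shen, \emph{Lipschitz estimates in almost-periodic homogenization}, Comm. Pure Appl. Math. 69 (2016), 1882--1923.

\bibitem{ASm} S. Armstrong and C. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 423--481.

\bibitem{AL} M. Avellaneda and F. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{BBMM} A. Bondarenko, G. Bouchitt\'e, L. Mascarenhas and R. Mahadevan, \emph{Rate of convergence for correctors in almost periodic homogenization}, Discrete Contin. Dyn. Syst. 13 (2005), 503--514.

\bibitem{DM} G. Dolzmann and S. M\"uller, \emph{Estimates for Green's matrices of elliptic systems by $L^p$ theory}, Manuscripta Math. 88 (1995), 261--273.

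\bibitem{G} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton Univ. Press, 1983.

\bibitem{GH} A. Gloria and Z. Habibi, \emph{Reduction of the resonance error in numerical homogenization II: correctors and extrapolation}, Found. Comput. Math. 16 (2016), 217--296.

\bibitem{GNO} A. Gloria, S. Neukamm and F. Otto, \emph{A regularity theory for random elliptic operators}, Milan J. Math. 88 (2020), 99--170.

\bibitem{JKO} V. Jikov, S. Kozlov and O. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{JMV} T. Jin, V. Maz'ya and J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris 347 (2009), 773--778.

\bibitem{K} S. Kozlov, \emph{Averaging differential operators with almost periodic, rapidly oscillating coefficients}, Math. USSR-Sb. 35 (1979), 481--498.

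\bibitem{M} N. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{NWXZ} W. Niu, Y. Wang, Y. Xu and J. Zhuge, \emph{Quantitative estimates in quasiperiodic elliptic homogenization with arbitrary frequencies}, arXiv:2611.39294.

\bibitem{PV} G. Papanicolaou and S. Varadhan, \emph{Boundary value problems with rapidly oscillating random coefficients}, in Random Fields (Esztergom, 1979), North-Holland, 1981, 835--873.

\bibitem{S15} Z. Shen, \emph{Convergence rates and H\"older estimates in almost-periodic homogenization of elliptic systems}, Anal. PDE 8 (2015), 1565--1601; arXiv:1404.5846.

\bibitem{S17} Z. Shen, \emph{Boundary estimates in elliptic homogenization}, Anal. PDE 10 (2017), 653--694.

\bibitem{SXZ} Z. Shen, Y. Xu and J. Zhuge, \emph{Quantitative homogenization of elliptic equations with infinitely many scales}, arXiv:2605.02561.

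\bibitem{SZ} Z. Shen and J. Zhuge, \emph{Approximate correctors and convergence rates in almost-periodic homogenization}, J. Math. Pures Appl. 110 (2018), 187--238; arXiv:1603.03139.

\bibitem{Su} T. Suslina, \emph{Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates}, Mathematika 59 (2013), 463--476.

\bibitem{Z} J. Zhuge, \emph{Uniform boundary regularity in almost-periodic homogenization}, J. Differential Equations 262 (2017), 418--453; arXiv:1606.04629.

\end{thebibliography}

\end{document}
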